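# Raffledag: An Incentive-Compatible Blockchain Without Block Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present *Raffledag*, a proof-of-work protocol that pays no block reward and in which, with high probability, honest mining is a best response for every miner with less than $1/2$ of the mining power. Miners earn only transaction fees and extractable value. These may be arbitrarily large or small, and the protocol can neither see nor redistribute them. Earlier protocols that reach the threshold $1/2$, such as Fruitchain and Colordag, rely on controlling what a block earns. Raffledag controls only the order of blocks, which it draws using delayed randomness. Outside a set of schedules of probability $\varepsilon$, honest mining maximizes a miner's probability of collecting *each individual fee*, even if messages are delayed and the miner knows the schedule in advance. Raffledag is therefore an $\varepsilon$-sure Nash equilibrium for all fee sequences at once. Its latency is polylogarithmic in the length of the run and in $1/\varepsilon$, and does not depend on the fees.

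## 1 Introduction

In Bitcoin [17], miners spend computational power to append blocks to a ledger, and a miner with a minority of the power can earn more by withholding blocks [10]. Several protocols remove this incentive for all miners with power below $1/2$. Fruitchain [19] and proportional reward splitting [2] are $\varepsilon$-Nash equilibria. Colordag, due to Abraham, Dolev, Eyal, and Halpern [1], achieves the stronger notion of *$\varepsilon$-sure Nash equilibrium*: honesty is an exact best response except on a set of histories of probability $\varepsilon$. In a model without network delay, inertial mining [16] is an exact equilibrium.

All of these results assume that the protocol determines what a block earns. But Bitcoin's subsidy is scheduled to vanish, and a miner also collects whatever value it can obtain from the transactions in its block. Carlsten et al. [8] showed that without a subsidy, miners profit from forking a block to take its fees. Daian et al. [9] showed that *miner extractable value* (MEV) creates the same incentive, and occasional large fees lower the power needed for a profitable deviation [4, 5]. Sharing fees among many blocks [19] does not solve the problem, because MEV and side payments are invisible to the protocol.

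The closest work is that of Bar-Zur, Tamar, and Eyal [6]. They find that, with variable rewards and miners who accept bribes to break ties, the threshold of both Bitcoin and Colordag falls to zero. Their protocol, MAD-DAG, retains a threshold between 11% and 31%. These are numerical bounds for a model with a subsidy, large fees of a fixed size, and no network delay. Avarikioti et al. [3] use verifiable delays to prevent MEV, but assume that the underlying protocol is already an equilibrium without it. We know of no protocol that has been proved incentive compatible up to $1/2$ when all revenue is outside its control.

We give such a protocol. Call anything of value that goes to the first ledger block containing it an *opportunity*.

> **Main result** (Theorem 17). In Raffledag, a miner with power at most $\alpha<1/2$ has a set of schedules of probability at least $1-\varepsilon$ on which honest mining maximizes its probability of capturing every opportunity simultaneously. Every deviation that changes which blocks count, or which blocks acknowledge which, strictly lowers one of these probabilities.

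Since the guarantee holds for each opportunity separately, no fee is large enough to justify a deviation on these schedules, and no background flow of fees is needed. Raffledag rests on three ideas.

1. **A block's position is determined by the blocks that come after it.** Pretending to be old then gains nothing. Order-fair consensus [13] also uses later reports, for a different purpose.
2. **Blocks enter the ledger through a raffle whose randomness is revealed late.** When a miner can learn the result of a draw, the entries are already fixed. Secret randomness has been used for fair ordering among known participants by Zhang et al. [21].
3. **Forked blocks are correlated rather than discarded.** Every block is drawn with the same probability, but forked blocks tend to be drawn together, as in a common-shock model [14]. This costs both blocks when both contain an opportunity, and has no effect when only one does. Ignoring stale blocks and penalizing both sides of a fork are due to Sliwinski and Wattenhofer [20] and are also used in [1]. What is new is a penalty that works for every opportunity and needs no reward from which to deduct it.

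Sections 2 and 3 describe the model and the game. Section 4 defines Raffledag. Section 5 proves the main result and shows that $\varepsilon$ cannot be taken to be $0$. Section 6 discusses limitations. The probability estimates and the proofs of the ledger properties are in the appendices.

## 2 Model and Desiderata

### 2.1 Model

We adapt the model of [1]. The system runs for $T$ rounds, and a miner represents a coalition. The powers of the miners may vary over time. They are fixed in advance, sum to $1$ in each round, and never exceed $\alpha$, where $0<\alpha<1/2$. Independently in each round, a *scheduler* chooses a miner with probability equal to its power. It also marks the round, independently, as an *anchor round* with probability $q$. In practice the mark would be read from the block's hash.

The chosen miner may generate one block, which we identify with its round. A block has contents and a set of *parents*. The parents consist of the *genesis*, a block $0$ known to everyone, and any blocks that the miner has generated or received. The edges from parents to children form the *blockdag*. Ancestors and descendants are always proper.

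A miner may *publish* its blocks, by broadcasting them, whenever it likes. Doing so also publishes their unpublished ancestors. A broadcast in round $s$ reaches each miner at the start of one of the rounds $s+1,\dots,s+\Delta$. The scheduler sets an arrival time for each sender, round, and recipient, so some miners may be much better connected than others. The *schedule* consists of the chosen miners, the anchor rounds, and the arrival times. A deviating miner knows the entire schedule in advance.

We depart from [1] in three ways.

- Arrival times do not depend on the miners' actions, and a later broadcast by a miner never arrives before an earlier one.
- A miner can name a block as a parent only after receiving that block. Seeing its hash in another block is not enough. This can be enforced by hashing the parent's contents together with the miner's key.
- Colors are delayed. Each round $s\le T+1$ has a *color* $\xi_s=(\xi_{s,1},\xi_{s,2},\dots)$. All entries are uniform on $[0,1]$ and independent of each other and of the schedule. The color $\xi_s$ is unknown to everyone until round $s+L$, when it becomes public. This idealizes a verifiable delay function [7] applied to the block. The color $\xi_{T+1}$ serves only to close the game.

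A *view at round $u$* is a set of blocks published by round $u$ that is closed under ancestors and includes every block published by round $u-\Delta$. The *final blockdag* consists of all blocks published by round $T$. It is a view at round $T$.

### 2.2 Desiderata

A ledger function maps a view, together with the colors revealed so far, to a sequence of blocks. The *final ledger* is computed from the final blockdag once all colors are known.

**Definition 1 (Ledger consistency).** The ledger of a view at round $u$ is a prefix of the ledger of every view at a round $u'\ge u$, and of the final ledger.

**Definition 2 (Ledger growth and quality, with latency $g$).** For every $t\le T-g$, the ledger of every view at round $t+g$ contains a block generated by an honest miner in round $t$ or later.

Revenue will be read off the ledger, so it needs no separate consistency requirement.

## 3 Revenue and $\varepsilon$-Sure NE

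### 3.1 Revenue

In each round $t$ an *opportunity* appears, representing the fees and extractable value that arrive in that round. Any block generated in round $t$ or later may contain it. It is *captured* by the miner of the first block of the final ledger that contains it. Its value to miner $i$ is an arbitrary number $v_{i,t}\ge0$. There is no other revenue, so $i$'s expected utility is

$$\sum_{t=1}^T v_{i,t}\,\Pr[i\text{ captures opportunity }t].\tag{1}$$

Constant values give a steady flow of fees, as in [8]. The ledger function is not told the values, and ours does not examine the contents of blocks at all.

### 3.2 $\varepsilon$-sure NE

**Definition 3.** A strategy profile is an *$\varepsilon$-sure Nash equilibrium (NE)* if each miner $i$ has a set $H_i$ of schedules of probability at least $1-\varepsilon$ such that, on every schedule in $H_i$, its strategy maximizes (1) against the strategies of the others.

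Once the schedule is fixed, the probability in (1) is over the colors and the miner's own coins. The definition in [1] requires a best response conditional on $H_i$, which follows by averaging.

## 4 Raffledag

The prescribed strategy $\sigma$ is simple. A chosen miner takes as parents all the blocks that it has generated or received, includes every opportunity that has appeared, and publishes at once. In practice it would leave out opportunities that are already in the ledger.

To motivate the ledger function, fix an opportunity $t$ and call a block *eligible* if it is generated in round $t$ or later. The protocol does not know $t$, so one rule must work for every $t$.

If blocks are ordered by depth, a miner can move forward by ignoring recent blocks. If forked blocks are discarded, a miner can use an ineligible block to knock out an eligible rival, at no cost as far as opportunity $t$ is concerned. We therefore want a fork between two eligible blocks to hurt both, and a fork between an eligible and an ineligible block to have no effect.

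**Parameters.** Given $\alpha$, $\Delta$, $T$, and $\varepsilon\in(0,1)$, let

$$\delta=\frac{1/2-\alpha}{2},\qquad q=\frac{\delta}{2\Delta},\qquad N=\Big\lceil \frac{9\ln(4T^2/\varepsilon)}{\delta^2q^2}\Big\rceil,\qquad K=8qN,$$

$$D=40N,\qquad L=3D,\qquad c=\frac{\delta}{16D},\qquad S=\Big\lceil\frac{128}{c\delta}\Big\rceil,\qquad r=\frac1{100S^2}.$$

We assume that $T\ge N$, which holds for all large $T$. Note that $\delta<1/4$, $qN\ge\Delta$, $N\ge2\Delta$, $cD\le1/64$, and $S\ge2048D/\delta^2$.

**Anchors.** The *anchors* are the genesis and the blocks generated in anchor rounds. The genesis has *depth* $0$. The *predecessor* of any other anchor is the deepest anchor among its ancestors, and its depth is one more than that of its predecessor. The *chain* of an anchor consists of the anchor and its iterated predecessors. The *canonical chain* of a view is the chain of its deepest anchor, and its members are the *canonical anchors*. Ties are broken by a fixed order on blocks, such as their hashes.

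**Acceptable blocks.** The canonical chain is used to exclude blocks that were withheld for a long time or that ignore too much of the past.

**Definition 4.** A block $b\neq0$ is *acceptable* in a view if at most $K$ canonical anchors other than $b$ are neither ancestors nor descendants of $b$.

**Keys and urns.** Block $b$ *acknowledges* block $a$ if $a$ is a parent of $b$, or if there is a path with at least $\Delta$ edges from $a$ to $b$. Short indirect paths do not count, so a deviator cannot affect whether one honest block acknowledges another. Two distinct blocks *conflict* if neither acknowledges the other.

**Definition 5.** The *key* of an acceptable block $a$ is the number of acceptable blocks, including $a$, that do not acknowledge $a$. The *urn* of step $k$ is
$$U_k=\{a\text{ acceptable}:\ \mathrm{key}(a)\le k<\mathrm{key}(a)+S\}.$$

**The raffle.** Let $d_k(a)$ be the number of blocks of $U_k$ that conflict with $a$. Step $k$ outputs

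- the single block $a$ with probability $r(1-c\,d_k(a))$, for each $a\in U_k$;
- the sequence $(a,b)$ with probability $rc/2$, for each ordered pair of conflicting blocks in $U_k$;
- nothing, with the remaining probability.

If these numbers do not form a distribution, the step outputs nothing. Otherwise each block of the urn is output with probability exactly $r$, whatever its conflicts.

Step $k$ is *decided* by the first canonical anchor with at least $k$ acceptable ancestors. If that anchor is block $s$, then $\xi_{s,k}$ selects the output, using a fixed order on the possible outputs.

**Definition 6 (Raffledag ledger function).** In a view, run steps $1,2,\dots$ for as long as the deciding anchor exists and its color has been revealed. The ledger is the concatenation of the outputs, with repeated blocks omitted. For the final ledger, run steps $1,\dots,T+S$, using $\xi_{T+1,k}$ for each step $k$ that has no deciding anchor.

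The ledger can clearly be computed in polynomial time.

## 5 Analysis

Fix a miner $i$, and suppose that all other miners follow $\sigma$. We call their blocks and the genesis *honest*. An anchor round is *good* if a miner other than $i$ is chosen in it and there is no other anchor round at distance less than $\Delta$.

**Definition 7 (Safe schedule).** A schedule is *safe for $i$* if every interval $I\subseteq[1,T]$ of at least $N$ rounds satisfies the following.

- **SH1.** Miner $i$ is chosen in at most $(1/2-\delta)|I|$ rounds of $I$.
- **SH2.** At least $q|I|/2$ rounds of $I$ are good, and $i$ is chosen in at most $q|I|/2-2$ anchor rounds of $I$.
- **SH3.** At most $2q|I|$ rounds of $I$ are anchor rounds.

**Proposition 8.** The schedule is safe for $i$ with probability at least $1-\varepsilon$.

The proof is in Appendix A. Through Theorem 17, we fix a schedule that is safe for $i$. The next three statements hold whatever $i$ does, and are proved in Appendix B.

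**Lemma 9.**

(a) A block generated and published according to $\sigma$ is acceptable in every view that contains it.

(b) If $a$ and $b$ are acceptable in a view and $b\ge a+D$, then $b$ acknowledges $a$.

(c) A block $b$ is acceptable either in all views at rounds $u\ge b+D$ or in none of them.

**Lemma 10.** If anchor $s$ decides step $k$ in a view, then $U_k$ contains only blocks generated before round $s$. Moreover, all views at rounds $u\ge s+2D$ agree on whether $s$ is a canonical anchor, on the steps it decides, and on the urns of these steps.

**Proposition 11.** Raffledag satisfies ledger consistency. With probability at least $1-\varepsilon$ over the colors, it satisfies ledger growth and quality with latency $g=2n+5D$, where $n=S+400S\lceil\ln(T/\varepsilon)\rceil$.

For fixed $\alpha$ and $\Delta$, this gives $g=O(\log^2(T/\varepsilon))$.

We turn to incentives. The *honest run* is the run in which $i$ also follows $\sigma$. We first show that a deviation can only remove acknowledgments, and only those that involve $i$.

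**Lemma 12.** If $b$ acknowledges $a$ in some run, then it does so in the honest run. The converse holds if both blocks are honest.

*Proof.* A path with at least $\Delta$ edges from $a$ to $b$ implies that $b\ge a+\Delta$, in which case $a$ is a parent of $b$ in the honest run. Suppose instead that $a$ is a parent of $b$. Then the blocks have the same miner, or a broadcast of $a$ reached $b$'s miner by round $b$. In the honest run $a$ is broadcast at least as early, so it is again a parent of $b$.

For the converse, the first sentence shows that in the honest run every acknowledgment is by a parent edge. The parent edges between honest blocks are the same in all runs. ∎

Now fix an opportunity $t$. The next definition records the part of a run that matters for it. Let $\chi(a)=1$ if $i$ is chosen in round $a$, and $\chi(a)=0$ otherwise.

**Definition 13.** A *configuration* $C=(B,\Gamma)$ consists of a set $B\subseteq[t,T]$ that contains every $a\in[t,T]$ with $\chi(a)=0$, and a graph $\Gamma$ on $B$ whose edges join rounds at distance less than $D$. For $a\in B$ and $k\ge1$, let

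$$\rho(a)=|B\cap[t,a]|,\qquad \kappa(a)=\rho(a)+|\{b>a: ab\in\Gamma\}|,\qquad P_k=\{a:\kappa(a)\le k<\kappa(a)+S\}.$$

If $a\in P_k$ has $e$ neighbors in $P_k$, let $w_k(a)=r(1-ce/2)$. If $a\notin P_k$, let $w_k(a)=0$. Finally, let

$$h_k=\sum_a w_k(a),\qquad x_k=\sum_a\chi(a)w_k(a),\qquad \pi_k=\prod_{j<k}(1-h_j),\qquad F(C)=\sum_k\pi_kx_k .$$

In the *configuration of a run*, $B$ is the set of eligible blocks that are acceptable in the final blockdag, and $\Gamma$ is their conflict graph. This is a configuration by Lemma 9. We will see that $h_k$ is the probability that the corresponding step outputs an eligible block, and $x_k$ is the probability that the first such block is $i$'s. Thus $F(C)$ would be $i$'s chance of coming first if $C$ did not depend on the colors.

We record some facts about every configuration. Degrees are less than $2D$, so $r(1-cD)\le w_k(a)\le r$ for $a\in P_k$. Since $\rho(a)\le\kappa(a)<\rho(a)+D$,

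$$\{a: k-S<\rho(a)\le k-D\}\ \subseteq\ P_k\ \subseteq\ \{a: k-S-D<\rho(a)\le k\}.\tag{2}$$

We call the set on the left the *core* of $P_k$. It is the intersection of $B$ with an interval of rounds, and it omits at most $2D$ blocks of $P_k$. Also $|P_k|\le2S$, so

$$\text{the sum of }h_k\text{ over any }2S\text{ steps is at most }4rS^2=1/25.\tag{3}$$

Let $V_k=\sum_{j\ge k}(\pi_j/\pi_k)x_j$. This is $i$'s chance of coming first, given that no eligible block is drawn before step $k$. It satisfies $V_k=x_k+(1-h_k)V_{k+1}$, and hence $|V_k-V_{k+1}|\le h_k$.

**Lemma 14.** In every configuration, $V_k\le 1/2-\delta/4$ for all $k$.

*Proof.* The sum of $\chi(a)-(1/2-\delta)$ over an interval of rounds is at most $N$. This follows from SH1 for long intervals and is trivial for short ones. Omitting rounds of $i$ only lowers the sum. So the sum over the core of $P_k$ is at most $N$, and the sum over $P_k$ is at most $N+2D\le3D$.

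Let $\theta=1/2-\delta/2$. Then
$$x_k-\theta h_k\ \le\ r\sum_{a\in P_k}(\chi(a)-\theta)+rcD|P_k|\ \le\ r\big(3D-\delta|P_k|/4\big).$$
If $S\le k\le|B|$, the core has $S-D\ge12D/\delta$ blocks, so this is at most $0$. If $k\ge|B|+S+D$, then $P_k$ is empty. Hence $x_k-\theta h_k$ is positive for at most $3S$ values of $k$, and it never exceeds $3rD$. Since $\sum_{j\ge k}(\pi_j/\pi_k)h_j\le1$,
$$V_k-\theta\ \le\ \sum_{j\ge k}\frac{\pi_j}{\pi_k}(x_j-\theta h_j)\ \le\ 9rSD\ \le\ \delta/4.\qquad∎$$

The next lemma is the heart of the argument. Ignoring a rival block delays it by one step, but it also correlates the two blocks for almost $S$ steps, and this costs a minority miner more than the delay gains.

**Lemma 15.** Let the configuration $C'$ be obtained from $C$ by

(a) adding an edge $ab$, where $a<b$ and $\chi(a)+\chi(b)\ge1$; or

(b) deleting a block $b$ with $\chi(b)=1$, together with its edges.

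Then $F(C')<F(C)$. If $a=t$ in case (a), or $b=t$ in case (b), then $F(C')\le F(C)-2r$.

*Proof.* Primes denote quantities for $C'$. Subtracting the recursions for $V_k$ and $V'_k$ gives
$$V'_k-V_k=(x'_k-x_k)-(h'_k-h_k)V_{k+1}+(1-h'_k)(V'_{k+1}-V_{k+1}).$$
Unrolling this yields the usual performance-difference identity [12]:

$$F(C')-F(C)=\sum_k\sum_z\big(w'_k(z)-w_k(z)\big)\,\gamma_k(z),\qquad \gamma_k(z)=\pi'_k\big(\chi(z)-V_{k+1}\big).\tag{4}$$

Note that $|\gamma_k(z)|\le\pi'_k$. Consider inserting one block $z$ into $P_k$, or removing it. Its own weight differs from $r$ by at most $rcD$, and the weights of its neighbors change by at most $rcD$ in total. So this operation contributes

$$\pm\, r\,\gamma_k(z),\quad\text{up to an error of at most }2rcD\,\pi'_k\le r\pi'_k/32,\tag{5}$$

to (4), with the plus sign for an insertion.

(a) The new edge raises $\kappa(a)$ by one and changes no other $\kappa(z)$. Let $k_0$ be the old value of $\kappa(a)$. Block $a$ leaves $P_{k_0}$ and joins $P_{k_0+S}$. By (5), these two changes together contribute at most $4r\pi'_{k_0}$.

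The only other changes occur at steps $k_0<k<k_0+S$ with $b\in P_k$. There are at least $S-2D\ge S/2$ such steps, because $|\kappa(b)-k_0|<2D$. At each of them, the weights of $a$ and $b$ both fall by $rc/2$. By Lemma 14 and (3), this contributes
$$-\frac{rc}{2}\,\pi'_k\big(\chi(a)+\chi(b)-2V_{k+1}\big)\ \le\ -\frac{rc\delta}{4}\,\pi'_k\ \le\ -\frac{rc\delta}{8}\,\pi'_{k_0}.$$
Therefore
$$F(C')-F(C)\le r\pi'_{k_0}(4-c\delta S/16)\le-4r\pi'_{k_0}.$$
If $a=t$, then $k_0\le D$, so $\pi'_{k_0}\ge1/2$ by (3).

(b) Deleting $b$ lowers $\kappa(z)$ by one for each block $z$ that is later than $b$ or adjacent to it. Call these blocks *moved*. They all have $\rho(z)>\rho(b)-D$, and the other values of $\kappa$ do not change. Let
$$k_0=\max(1,\rho(b)-D),\qquad k_1=\rho(b)+D+S.$$
To realign the two sequences, insert an empty step at position $k_1$ in the sequence for $C'$, postponing all subsequent steps by one. This does not change $F(C')$, and (3) and (4) remain valid. We use primes for the realigned sequence. It differs from the sequence for $C$ as follows.

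- Block $b$ loses its $S$ steps, all of which lie in $[k_0,k_1]$.
- An unmoved block keeps its steps, since they all precede $k_1$.
- A moved block with $\kappa(z)>k_1$ keeps its steps, since the two shifts cancel.
- A moved block with $\kappa(z)\le k_1$ gains step $\kappa(z)-1$ and loses step $\min(\kappa(z)+S-1,k_1)$. Both lie in $[k_0,k_1]$. There are at most $S+2D\le2S$ such blocks.

The interval $[k_0,k_1]$ has at most $2S$ steps. Let $\pi^*=\pi'_{k_0}$. By (3), on this interval $\pi'_k$ lies between $\frac{24}{25}\pi^*$ and $\pi^*$, and $V_{k+1}$ varies by at most $\frac1{25}$. So, for each $z$, the quantity $\gamma_k(z)$ varies by at most $\frac2{25}\pi^*$. By Lemma 14, $\gamma_k(b)\ge\frac{12}{25}\pi^*$. There are at most $5S$ insertions and removals in all, so (5) gives
$$F(C')-F(C)\ \le\ rS\pi^*\Big(-\frac{12}{25}+\frac4{25}+\frac5{32}\Big)\ \le\ -\frac{rS\pi^*}{8}.$$
If $b=t$, then $k_0=1$ and $\pi^*=1$, so the decrease exceeds $2r$. ∎

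A deviator can adapt its behavior to the colors revealed so far, so the configuration of a run is random and is correlated with the draws. The delay in revealing colors makes this harmless.

**Lemma 16.** Fix a deterministic strategy for $i$, and let $C$ be the configuration of the resulting run. There is a random variable $Z\ge0$ with $\mathbb E[Z\mid\xi_1,\dots,\xi_{t-1}]=1$ such that
$$\Pr[\text{the first eligible block of the final ledger is }i\text{'s}]=\mathbb E[Z\,F(C)].$$

*Proof.* Let $m$ be the number of acceptable blocks generated before round $t$. No block acknowledges a later one, so $\mathrm{key}(a)=m+\kappa(a)$ for all $a\in B$. Thus the eligible blocks of $U_{m+k}$ are exactly $P_k$, and the first $m$ urns have no eligible blocks. The case $t=1$ shows that every urn has at most $2S$ blocks, each with fewer than $2D$ conflicts. So the probabilities in every step form a distribution.

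Suppose that $a\in P_k$ conflicts with $d$ blocks of $U_{m+k}$, of which $e$ are eligible. Then $a$ is the first eligible block of the output if it is drawn alone, first in a pair, or second after an ineligible block. This has probability
$$r(1-cd)+d\,\frac{rc}2+(d-e)\frac{rc}2=r\Big(1-\frac{ce}2\Big)=w_k(a).$$
In particular, conflicts with ineligible blocks cancel exactly.

Now expose the variables $\xi_{s,j}$ one at a time, in lexicographic order of $(s,j)$. The steps of the raffle use them in this order. By Lemma 10, the steps that use $\xi_s$, and their urns, are determined by the run up to round $\min(s+2D,T)$. Since $L>2D$, that part of the run depends only on $\xi_1,\dots,\xi_{s-1}$. So each step has its prescribed distribution, conditional on everything exposed before it.

Let $\hat h_j$ be the conditional probability that step $j$ outputs an eligible block, and $\hat x_j$ the conditional probability that the first eligible block it outputs is $i$'s. Then $\hat h_{m+k}=h_k$ and $\hat x_{m+k}=x_k$, and both quantities vanish for $j\le m$. Define
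$$Z_j=\prod_{l\le j}\frac{\mathbf 1[\text{step }l\text{ outputs no eligible block}]}{1-\hat h_l},\qquad Z=Z_{T+S}.$$
Each factor has conditional mean $1$. Hence the probability that the first eligible block is drawn at step $j$ and is $i$'s equals
$$\mathbb E\Big[Z_{j-1}\,\hat x_j\prod_{l<j}(1-\hat h_l)\Big]=\mathbb E\Big[Z\,\hat x_j\prod_{l<j}(1-\hat h_l)\Big].$$
Summing over $j$ gives $\mathbb E[Z\,F(C)]$.

Finally, by Lemma 10, a step that uses $\xi_s$ with $s\le t$ has no eligible block in its urn, so its factor is $1$. This gives $\mathbb E[Z\mid\xi_1,\dots,\xi_{t-1}]=1$. ∎

Say that a run *disturbs round $t$* if the final blockdag has no acceptable block $t$, or if some acceptable block fails to acknowledge block $t$ although it does so in the honest run. By Lemma 12, a run that disturbs no round has the same acceptable blocks and acknowledgments as the honest run. Let $p_t(\sigma')$ be the probability that $i$ captures opportunity $t$ when it uses strategy $\sigma'$.

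**Theorem 17.** On every schedule that is safe for $i$, for every strategy $\sigma'$ of $i$ and every round $t$,
$$p_t(\sigma')\ \le\ p_t(\sigma)-2r\,\Pr[\text{the run under }\sigma'\text{ disturbs round }t].$$

*Proof.* By averaging over $i$'s coins, we may assume that $\sigma'$ is deterministic.

The configuration $C_0$ of the honest run does not depend on the colors, and it has $B=[t,T]$ by Lemma 9(a). In that run every eligible block contains opportunity $t$. So $p_t(\sigma)=F(C_0)$ by Lemma 16.

Let $C$ be the configuration of the run under $\sigma'$, and let $W$ be the event that this run disturbs round $t$. By Lemmas 9(a) and 12, $C$ can be obtained from $C_0$ by first deleting blocks of $i$ and then adding edges incident to blocks of $i$. Every intermediate pair is a configuration. If $W$ holds, one of these operations deletes $t$ or adds an edge at $t$. By Lemma 15, whatever the colors are,
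$$F(C)\le F(C_0)-2r\,\mathbf 1_W.$$

By Lemma 9(b) and (c), the event $W$ is determined by the run up to round $\min(t+2D,T)$, and hence by $\xi_1,\dots,\xi_{t-1}$. Therefore $\mathbb E[Z\mathbf 1_W]=\Pr[W]$.

Every honest eligible block contains opportunity $t$. So $i$ can capture it only if the first eligible block of the ledger is its own, whatever it puts in its blocks. Lemma 16 now gives
$$p_t(\sigma')\le\mathbb E[Z\,F(C)]\le F(C_0)-2r\Pr[W].\qquad∎$$

**Corollary 18.** For all values $v_{i,t}\ge0$, Raffledag is an $\varepsilon$-sure NE, and the sets $H_i$ do not depend on the values. On a schedule in $H_i$, a deviation lowers $i$'s expected utility by at least $2r\sum_t v_{i,t}\Pr[\text{round }t\text{ is disturbed}]$.

*Proof.* Let $H_i$ consist of the schedules that are safe for $i$. Apply Proposition 8, and sum Theorem 17 with weights $v_{i,t}$. ∎

The equilibrium also divides revenue almost in proportion to power. The proof is in Appendix B.

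**Proposition 19.** Suppose that all miners follow $\sigma$, that $t\le T-g$, and that $i$ has power at least $\beta$ in every round from $t$ on. Then $i$ captures opportunity $t$ with probability at least $\beta(1-\varepsilon-\Delta/N)$, over the schedule and the colors.

Finally, with arbitrary values, the exceptional schedules cannot be avoided. The following holds for any ledger function that confirms blocks and recovers from a fork.

**Proposition 20.** Let $\Delta=1$. Consider a ledger function that depends only on the shape of the blockdag, on i.i.d. random labels of its blocks, and on independent randomness revealed at the end. Suppose that for some $m\le T/3$:

(i) if all miners follow $\sigma$, the ledger after round $m$ is a prefix of the final ledger and is nonempty with positive probability;

(ii) whatever the first $2m$ blocks and their labels are, if they are published and $\sigma$ is followed from then on, the final ledger is nonempty with positive probability.

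Then $\sigma$ is not a best response for a miner $i$ of constant power in $(0,1)$ that values only opportunity $1$, even if $i$ knows nothing about the future.

*Proof.* Let $i$ follow $\sigma$ unless the other miners generate the first $m$ blocks and the ledger after round $m$ is nonempty. This event has positive probability, and on it $\sigma$ earns nothing. In that case, $i$ uses its next $m$ blocks to build a copy of the first $m$ blocks on top of the genesis, publishes them, and returns to $\sigma$.

With positive probability, $i$ is chosen in all the remaining rounds and the labels of its copy would also have produced a nonempty ledger. Conditional on this, exchanging the original and the copy preserves the distribution of the labeled blockdag. So the first ledger block is as likely to be in the copy as in the original. All later blocks are $i$'s. By (ii), $i$ captures opportunity $1$ with positive probability. ∎

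## 6 Conclusion

Incentive compatibility up to $1/2$ does not require a protocol to pay miners or to know what they earn. Control over the order of blocks suffices, provided that randomness can be delayed. Outside a set of schedules of probability $\varepsilon$, a minority miner cannot improve its chance of capturing any fee, however large.

We have not tried to make Raffledag practical, and its constants are very large. Blocks have unlimited capacity and repeat all pending transactions. Opportunities are public, additive, and do not expire. We do not model mining costs, and we cover bribed miners only by counting them in the deviating coalition. As in [1], we show that honest mining is an equilibrium, not that it is the only one. The main open questions are whether the result extends to blocks of bounded capacity, and whether the proof of work itself can supply the delayed randomness.

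## Appendix A. The Probability of a Safe Schedule

We use McDiarmid's inequality [15]. If a function of $M$ independent variables changes by at most $b$ when one variable changes, then it exceeds its mean by $\lambda$ with probability at most $e^{-2\lambda^2/(Mb^2)}$. The same bound holds for falling below the mean by $\lambda$.

*Proof of Proposition 8.* Fix an interval $I$ with $|I|\ge N$, and recall that $\alpha=1/2-2\delta$. A round is good with probability at least
$$(1-\alpha)q(1-q)^{2\Delta-2}\ge(1/2+2\delta)(1-\delta)q\ge(1/2+\delta)q.$$
The number of good rounds in $I$ depends on the chosen miners and marks of at most $2|I|$ rounds. Good rounds are at least $\Delta$ apart, so changing one round changes this number by at most $3$. It is therefore less than $q|I|/2$ with probability at most $e^{-\delta^2q^2|I|/9}$.

The other three counts in Definition 7 are sums of $|I|$ independent indicators. Their means are at most $\alpha|I|$, $\alpha q|I|$, and $q|I|$. Since $\delta qN\ge2$, each count violates its bound only if it exceeds its mean by at least $\delta q|I|$. This has probability at most $e^{-2\delta^2q^2|I|}$.

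There are at most $T^2$ intervals, so the total failure probability is at most $4T^2e^{-\delta^2q^2N/9}\le\varepsilon$. ∎

## Appendix B. Verifying the Ledger Properties

The schedule is safe for $i$ throughout this appendix, except in the proof of Proposition 19. The first lemma is the standard analysis of the longest-chain rule [11, 18], adapted to anchors.

Call a chain *viable at $u$* if its anchors are generated by round $u$ and it is at least as deep as every honest anchor generated by round $u-\Delta$. The canonical chain of a view at round $u$ is viable at $u$.

**Lemma 21.** Let $Q$ be viable at $u$.

(a) Every interval of $N$ rounds in $[1,u]$ contains an honest anchor of $Q$.

(b) Every interval of $36N$ rounds in $[1,u]$ contains at least $17qN$ anchors of $Q$.

(c) All views at rounds $u'\ge u$ have the same canonical anchors generated by round $u-N$.

*Proof.* Call the anchor generated in a good round *good*. It has every earlier honest anchor as a parent, and it is a parent of every later one. So it is deeper than the former and shallower than the latter. In particular, it is the only honest anchor of its depth. Also, at most one good round lies in $(u-\Delta,u]$.

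(a) Suppose that an interval $I$ contains no honest anchor of $Q$. Let $s$ be the last honest anchor of $Q$ before $I$. Let $s'$ be the next honest anchor of $Q$, or $u+1$ if there is none. Then $J=(s,s')$ contains $I$, and all anchors of $Q$ in $J$ are $i$'s.

The good anchors in $J$ have distinct depths, all greater than the depth of $s$. If $s'$ is an anchor, they are all shallower than $s'$. Otherwise, by viability, all but at most one of them are no deeper than $Q$. In either case, all but at most one of them have the depth of an anchor of $Q$ in $J$. So the number of $i$'s anchors in $J$ is at least the number of good rounds minus one, contradicting SH2.

(b) By (a), $Q$ has honest anchors in the first $N$ and in the last $N$ rounds of the interval. By SH2, the middle $34N$ rounds contain at least $17qN$ good anchors. Their depths are distinct and lie strictly between the depths of those two anchors of $Q$.

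(c) We first show that two chains viable at $u$ contain the same anchors generated by round $u-N$. Their common anchors form an initial segment of each. So if the claim fails, their last common honest anchor $s$ satisfies $s<u-N$.

Consider a good anchor in $(s,u-\Delta]$. Both chains have an anchor of its depth, and by the choice of $s$ at least one of these two is not the good anchor. That one is $i$'s, and it lies in $(s,u]$. Distinct good anchors give distinct anchors of $i$, which contradicts SH2 for the interval $(s,u]$.

Now let $Q_v$ be the canonical chain of the set of all blocks published by round $v$. It is viable at both $v$ and $v+1$. Apply the claim along the sequence consisting of the canonical chain of a view at $u$, then $Q_u,Q_{u+1},\dots,Q_{u'}$, and then the canonical chain of a view at $u'$. ∎

*Proof of Lemma 9.* (a) Let $b$ be such a block, in a view at round $u$. If $(b-\Delta-N,b-\Delta]$ lies in $[1,u]$, it contains an honest canonical anchor by Lemma 21(a). That anchor is a parent of $b$, so all earlier canonical anchors are ancestors of $b$. Similarly, if $[b+\Delta,b+\Delta+N)$ lies in $[1,u]$, it contains an honest canonical anchor that has $b$ as a parent, so all later canonical anchors are descendants of $b$.

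In all cases, the canonical anchors counted in Definition 4 lie in $(b-\Delta-N,b+\Delta+N)$. This interval has at most $4N$ rounds, so by SH3 there are at most $8qN=K$ of them.

(b) By Lemma 21(b), at least $17qN$ canonical anchors lie strictly between rounds $a$ and $b$. None is an ancestor of $a$ or a descendant of $b$. By acceptability, at most $K$ of them fail to be descendants of $a$, and at most $K$ fail to be ancestors of $b$. At least $qN\ge\Delta$ remain, and they lie on a path from $a$ to $b$.

(c) Assume that $b+D\le T$, since otherwise there is nothing to prove. By Lemma 21(c), all views at rounds $u\ge b+D$ have the same canonical anchors generated by round $b+D-N$. By Lemma 21(b), more than $K$ of these are generated after round $b$.

If none of them is a descendant of $b$, then $b$ is acceptable in none of these views. Otherwise $b$ belongs to all of these views, and all later canonical anchors are its descendants. The count in Definition 4 is then the same in all of them. ∎

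*Proof of Lemma 10.* If $s$ decides step $k$, then $s$ has at least $k$ acceptable ancestors. None of them acknowledges a block $a\ge s$, and neither does $a$ itself. So $\mathrm{key}(a)>k$ and $a\notin U_k$.

Views at rounds $u\ge s+2D$ agree on the canonical anchors up to round $s$, by Lemma 21(c). They also agree on which blocks generated before round $s+D$ are acceptable, by Lemma 9(c). So they agree on the steps that $s$ decides. By Lemma 9(b), the key of an acceptable block $a<s$ counts only blocks generated before round $s+D$. So they agree on the urns of these steps as well. ∎

*Proof of Proposition 11.* A step that is run in a view at round $u$ is decided by an anchor $s\le u-L\le u-2D$. By Lemma 10, it has the same urn and uses the same random variable in every view at a round $u'\ge u$, including the final blockdag. This proves consistency.

For growth and quality, fix $t\le T-g$. Consider the configuration of the run, and let $m$ be as in the proof of Lemma 16. By Lemma 9(c), $m$ is determined by $\xi_1,\dots,\xi_{t-1}$. By SH1, the interval $[t,t+2n)$ contains at least $n$ honest blocks, so $|B|\ge n$.

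For $S\le k\le n$, the core of $P_k$ has $S-D\ge N$ blocks, and by SH1 at least half of them are honest. As in Lemma 16, conditional on the earlier draws, step $m+k$ outputs an honest eligible block with probability at least
$$h_k-x_k\ \ge\ r(1-cD)\frac{S-D}2\ \ge\ \frac{rS}4=\frac1{400S}.$$
All of these steps fail with probability at most $(1-\frac1{400S})^{n-S}\le\varepsilon/T$.

It remains to check that these steps are run in every view at round $u=t+g$. By Lemma 21(a), such a view has an honest canonical anchor $z\in(u-L-N,u-L]$. Its color has been revealed, and $z\ge t+2n+D$. By Lemma 9, every acceptable block generated before round $t+2n$ is an ancestor of $z$, and there are at least $m+n$ such blocks. So steps $1,\dots,m+n$ are run. A union bound over $t$ completes the proof. ∎

*Proof of Proposition 19.* In the honest run, on any schedule, blocks at distance at least $\Delta$ are joined by an edge. Since $2\Delta\le K$, all blocks are acceptable. The blockdag does not depend on the colors, so $i$ captures opportunity $t$ with probability $\mathbb E[F(C_0)]$, where the expectation is over the schedule.

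Let $M=T-t+1$, and identify the eligible blocks with their ranks $1,\dots,M$. Degrees are less than $2\Delta$, and (2) holds with $\Delta$ in place of $D$. Thus $I_k^-\subseteq P_k\subseteq I_k^+$, where
$$I_k^-=(k-S,k-\Delta]\cap[1,M],\qquad I_k^+=(k-S-\Delta,k]\cap[1,M].$$
It follows that $x_k\ge r(1-c\Delta)\sum_{a\in I_k^-}\chi(a)$ and $\pi_k\ge\bar\pi_k$, where $\bar\pi_k=\prod_{j<k}(1-r|I_j^+|)$ does not depend on the schedule. Since $|I_k^-|\ge|I_k^+|-2\Delta$,
$$\mathbb E[F(C_0)]\ \ge\ \beta(1-c\Delta)\sum_{k\le M}\bar\pi_k\,r|I_k^-|\ \ge\ \beta(1-c\Delta)\Big(1-\bar\pi_{M+1}-2r\Delta\sum_{k\le M}\bar\pi_k\Big).$$
For $S\le j\le M$ we have $r|I_j^+|\ge1/(100S)$. Hence $\sum_{k\le M}\bar\pi_k\le101S$, and $\bar\pi_{M+1}\le\varepsilon$ because $M>g$. The result follows from $c\Delta+3\Delta/S\le\Delta/N$. ∎
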